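\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ub}{\mathrm{ub}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[A short proof of the extinction of multiple shocks]{\bf A short proof of the extinction of multiple shocks \\ in scalar viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Pelinovsky and de Rijk proved that a shock wave in a scalar viscous conservation law with locally Lipschitz flux has, after a finite time, exactly one zero if its asymptotic limits have opposite signs, and no zero if they have the same sign. We give a short proof of this result. It works with a primitive of the solution, which solves its equation classically even when the flux is not smooth, and it rests on the fact that local maxima can be traced back to the initial time. The flux is not regularized, no theorem on the number of zeros is invoked, and no curve of zeros is followed. For limits of opposite signs we obtain an explicit coalescence time that does not exceed the known one, and we show that coalescence requires no assumption on the range of the initial datum or on the integrability of its tails.
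\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros, or \emph{interfaces}, of solutions of
\begin{align} \label{e:law}
u_t = u_{xx} + f(u)_x, \qquad u(0,\cdot) = u_0, \qquad t \geq 0, \quad x \in \R.
\end{align}
The flux $f \colon \R \to \R$ is only assumed to be locally Lipschitz continuous, so that the modular Burgers' equation $f(u) = |u|$ of~\cite{LPP,PR} is included. The initial datum has nonzero limits $\phi_\pm$ as $x \to \pm\infty$.

For $a \neq b$, let $\ell_{a,b}$ be the affine function that agrees with $f$ at $a$ and $b$. A traveling shock wave from $\phi_-$ to $\phi_+ \neq \phi_-$ exists precisely under the Gel'fand-Oleinik entropy condition\footnote{The inequality printed in~\cite[(1.2)]{LPR} is the form that~\eqref{e:entropy} takes for $\phi_- < \phi_+$. For $\phi_- > \phi_+$ it must be reversed to give the traveling wave on which the solution in~\cite[Theorem~3.1]{LPR} is built. All numbering from~\cite{LPR} refers to the arXiv version.}
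\begin{align} \label{e:entropy}
(\phi_+ - \phi_-)\big(\ell_{\phi_-,\phi_+}(z) - f(z)\big) > 0 \quad \text{for all $z$ strictly between $\phi_-$ and $\phi_+$}.
\end{align}
Following Lin, Pelinovsky and de Rijk~\cite{LPR}, we sort the initial data as follows:
\begin{itemize}
\item {\bf Class I:} $\phi_-\phi_+ < 0$ and~\eqref{e:entropy} holds;
\item {\bf Class II:} $\phi_-\phi_+ > 0$;
\item {\bf Class III:} $\phi_-\phi_+ < 0$ and~\eqref{e:entropy} fails.
\end{itemize}

For smooth fluxes, convergence to traveling shock waves goes back to Il'in and Oleinik~\cite{IO}; see also~\cite{FS,GS}. Convergence in $L^1$ or $L^\infty$ does not by itself determine the number of interfaces. Pelinovsky and de Rijk~\cite{PR} showed that the three interfaces of an odd shock wave in the modular Burgers' equation merge in finite time. The main theorem of~\cite{LPR}, Theorem~3.1 there, treats every locally Lipschitz flux and every datum of class I such that
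\begin{align} \label{e:extra}
\min\{\phi_-,\phi_+\} \leq u_0 \leq \max\{\phi_-,\phi_+\}, \qquad u_0 - \phi_\pm \in L^1(\R_\pm).
\end{align}
It states that exactly one interface is left after a finite time, and its proof bounds this time explicitly.

That proof, the only one we know of, has several layers. The flux is replaced by a smooth one, constructed so as to admit two nested traveling shocks, and the solution is approximated in $W^{1,\infty}$. Angenent's Sturm theorem~\cite{ANG} provides three continuous curves along which the approximate solution meets the smaller shock. The middle curve is smoothed, and the masses on its two sides are differentiated in time to reach a contradiction.

We give a direct proof based on the \emph{potential} $U$, a primitive of $u$ that solves
\begin{align} \label{e:HJ}
U_t = U_{xx} + f(U_x).
\end{align}
No derivative of $f$ appears in~\eqref{e:HJ}, and $U$ is a classical solution, so nothing has to be regularized. The interfaces are the critical points of $U(t,\cdot)$. Suppose that $\phi_- < 0 < \phi_+$. After a normalization we have $U \geq 0$ and $f(0) = -\gamma < 0$. At a local maximum of $U(t,\cdot)$, equation~\eqref{e:HJ} gives $U_t \leq -\gamma$. Local maxima thus sink at a fixed rate, and since no new ones are created, they are gone after a finite time. A small perturbation of $U$ disposes of degenerate critical points in the same way. This proves the theorem without assumption~\eqref{e:extra}. When~\eqref{e:extra} holds, it gives a coalescence time no larger than that of~\cite{LPR}.

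For data of class II, the extinction of all interfaces is proved in~\cite[Theorem~3.5]{LPR} by regularization, the Sturm theorem and an energy estimate. We obtain it from one application of the maximum principle to $U(t,x) - U(t,y)$.

Several ingredients are borrowed. The loss of mass at a fixed rate through an interface of the wrong slope is the mechanism found in~\cite{PR,LPR}, and our potential is a weighted average of the two masses in~\cite{LPR}. The use of a smaller traveling shock to control the slope at an interface also comes from~\cite{LPR}. Applying the maximum principle to a primitive is a classical device~\cite{IO}. Lemma~\ref{l:maxima} is an elementary instance of the principle that one-dimensional diffusion creates no new extrema, see~\cite{NI,MA}. The doubling of the space variable for class II is Kruzhkov's method~\cite{KR}, see also~\cite{AC}, and decay estimates that are independent of the flux are known from~\cite{CL}. Our contribution is to apply the principle on extrema to the potential, which replaces the approximation and Sturm theory of~\cite{LPR}. No result of~\cite{LPR} is used.

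Section~\ref{s:wellposedness} states two standard facts, the existence of the potential and the weak maximum principle. Section~\ref{s:coalescence} contains the theorems for classes I and II and their proofs. The two standard facts are proved in Appendix~\ref{app:A}.

\section{Global well-posedness and the potential} \label{s:wellposedness}

We write $C_\ub(\R)$ for the bounded, uniformly continuous functions, and $C^1_\ub(\R)$ for those whose derivative also lies in $C_\ub(\R)$. A function is of class $C^{1,2}$ if it has one continuous derivative in time and two in space. As in~\cite{LPR}, a global \emph{mild solution} of~\eqref{e:law} is a function $u \in C([0,\infty),C_\ub(\R))$ with
\begin{align} \label{e:mild}
u(t,\cdot) = \re^{t\partial_x^2} u_0 + \int_0^t \partial_x \re^{(t-s)\partial_x^2} f(u(s,\cdot)) \de s.
\end{align}

\begin{lemma} \label{l:potential}
Let $f$ be locally Lipschitz continuous and $u_0 \in C^1_\ub(\R)$. Then~\eqref{e:law} has a unique global mild solution $u$, and $|u| \leq \|u_0\|_\infty$. Moreover, $u = U_x$ for a function $U$ that is continuous on $[0,\infty) \times \R$, is of class $C^{1,2}$ for $t > 0$, and solves~\eqref{e:HJ} there.
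\end{lemma}

In particular, $u(t,\cdot)$ is continuously differentiable, and $U$ grows at most linearly in $x$, uniformly on bounded time intervals. We write $U_0 = U(0,\cdot)$. The second fact is the weak maximum principle for functions of linear growth.

\begin{lemma} \label{l:mp}
Let $\Omega \subset \R^n$ be open and let $\tau, C, \Lambda > 0$. Suppose that $Z \in C^{1,2}((0,\tau] \times \Omega)$ satisfies
\begin{align*}
Z_t - \Delta Z \leq \Lambda |\nabla Z|, \qquad Z \leq C(1 + |x|),
\end{align*}
and that $\limsup Z \leq 0$ at each point of $(\{0\} \times \overline{\Omega}) \cup ([0,\tau] \times \partial\Omega)$. Then $Z \leq 0$.
\end{lemma}

Below, $\Lambda$ denotes a Lipschitz constant of $f$ on a bounded interval containing all the arguments of $f$ that occur.

\section{Finite-time coalescence of interfaces} \label{s:coalescence}

The substitution $(u,f) \mapsto (-u,-f(-\,\cdot))$ preserves equation~\eqref{e:law}, condition~\eqref{e:entropy} and the interfaces. In the proofs we may therefore assume that $\phi_+ > 0$.

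\subsection{Solutions with initial data of class I}

The following statement contains~\cite[Theorem~3.1]{LPR}.

\begin{theorem} \label{t:opposite}
Let $f$ be locally Lipschitz continuous, let $u_0 \in C^1_\ub(\R)$ be of class~I, and let $u$ be the global mild solution of~\eqref{e:law}. Then there is a time $T > 0$ such that, for every $t > T$, the function $u(t,\cdot)$ has exactly one zero, and this zero is simple. If~\eqref{e:extra} holds, then one can take
\begin{align} \label{e:time}
T = \max_{\{y \,:\, u_0(y) = 0\}} \frac{\displaystyle |\phi_+| \int_{-\infty}^y |u_0 - \phi_-| \de x + |\phi_-| \int_y^\infty |u_0 - \phi_+| \de x}{\big(|\phi_+| + |\phi_-|\big)\,\big|\ell_{\phi_-,\phi_+}(0) - f(0)\big|}.
\end{align}
\end{theorem}

The proof needs one lemma, which traces a local maximum back to the initial time. We do not follow the maximum along a curve. We only look at the first time at which a high value lies between two low ones.

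\begin{lemma} \label{l:maxima}
Let $V$ be continuous on $[0,\tau] \times \R$ and of class $C^{1,2}$ for $t > 0$. Suppose that $V(t,x) \to +\infty$ as $|x| \to \infty$, uniformly in $t$, and that $V_t = V_{xx}$ wherever $t > 0$ and $V_x = 0$. If $V(\tau,\cdot)$ has a strict local maximum at $x_0$, and $h < V(\tau,x_0)$, then $V(0,\cdot)$ has a local maximum with value greater than $h$.
\end{lemma}

\begin{proof}
By increasing $h$, we may assume that $V(\tau,\cdot)$ takes values below $h$ on both sides of $x_0$. Then, for some $\varepsilon > 0$, the time $t = \tau$ has the following property: there are $x < y < z$ with
\begin{align} \label{e:hump}
\max\{V(t,x), V(t,z)\} \leq h - \varepsilon(1+t), \qquad V(t,y) \geq h + \varepsilon(1+t).
\end{align}
All such triples lie in a fixed bounded set, because $V \to +\infty$. Hence the set of times in $[0,\tau]$ with this property is closed. Let $t_0$ be its least element, and take a triple for $t_0$.

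Move $y$ to a maximum point of $V(t_0,\cdot)$ on $[x,z]$. Then move $x$ and $z$ to minimum points of $V(t_0,\cdot)$ on $(-\infty,y]$ and on $[y,\infty)$, respectively. These moves preserve~\eqref{e:hump}, which also shows that none of the three extrema is attained at an endpoint. So $y$ is a local maximum point, and $x,z$ are local minimum points.

If $t_0 > 0$, then $V_t = V_{xx} \leq 0$ at $(t_0,y)$, and $V_t = V_{xx} \geq 0$ at $(t_0,x)$ and $(t_0,z)$. As $\varepsilon > 0$, the same triple satisfies~\eqref{e:hump} at times slightly before $t_0$, which is a contradiction. Thus $t_0 = 0$, and $y$ is the required point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opposite}]
We have $\phi_- < 0 < \phi_+$.

\emph{Step 1: a lower bound for the potential.} If~\eqref{e:extra} holds, set $a = \phi_-$ and $b = \phi_+$. Otherwise, take $a \in (\phi_-,0)$ and $b \in (0,\phi_+)$ close to $\phi_-$ and $\phi_+$. In either case $U_0(x) - ax$ and $U_0(x) - bx$ are bounded below, and by~\eqref{e:entropy} and the continuity of $f$,
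\begin{align*}
\gamma := \ell_{a,b}(0) - f(0) > 0.
\end{align*}
Write $\ell_{a,b}(z) = d - cz$. We replace $f$ by $f - \ell_{a,b}$ and $U(t,x)$ by $U(t,x + ct + x_*) - td + k$, with constants $x_*, k$. This preserves~\eqref{e:HJ} and merely translates each $u(t,\cdot)$. It adds $ax_* + k$ and $bx_* + k$ to the infima of $U_0(x) - ax$ and $U_0(x) - bx$. Since $a \neq b$, we can thus arrange that
\begin{align} \label{e:normal}
\begin{gathered}
f(a) = f(b) = 0, \qquad f(0) = -\gamma, \\
\inf_{x \in \R} \big(U_0(x) - ax\big) = \inf_{x \in \R} \big(U_0(x) - bx\big) = 0.
\end{gathered}
\end{align}
The function $Z = ax - U$ satisfies $Z_t - Z_{xx} = f(a) - f(u) \leq \Lambda|Z_x|$, and likewise with $b$ in place of $a$. Lemma~\ref{l:mp} yields
\begin{align} \label{e:lower}
U(t,x) \geq \max\{ax,bx\} \geq 0, \qquad t \geq 0, \quad x \in \R.
\end{align}
In particular, $U(t,\cdot)$ attains its minimum, so $u(t,\cdot)$ has a zero for every $t \geq 0$. The zero set of $u_0$ is compact, and we define
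\begin{align} \label{e:T}
T = \gamma^{-1} \max\{U_0(y) : u_0(y) = 0\}.
\end{align}

\emph{Step 2: the slope at an interface.} Suppose that $u(\tau,x_0) = 0$ and $u_x(\tau,x_0) \leq 0$ for some $\tau > 0$ and $x_0 \in \R$. We show that $\tau \leq T$.

Fix $a' \in (a,0)$ and $b' \in (0,b)$ with $f(a') = f(b') = -\gamma/2$. For $\delta \in (0,\gamma/2)$, let $\psi$ solve
\begin{align} \label{e:psi}
\psi' = \delta - \gamma - f(\psi), \qquad \psi(x_0) = 0.
\end{align}
The right-hand side equals $\delta$ at $\psi = 0$ and is negative at $\psi = a'$ and $\psi = b'$. Hence $\psi$ exists on $\R$, is increasing, and takes values in $(a',b')$. Set
\begin{align*}
V(t,x) = U(t,x) - \int_{x_0}^x \psi(s) \de s + (\gamma - \delta)t,
\end{align*}
and note that the integral is nonnegative. By~\eqref{e:HJ} and~\eqref{e:psi},
\begin{align*}
V_x = u - \psi, \qquad V_t - V_{xx} = f(u) - f(\psi),
\end{align*}
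so $V_t = V_{xx}$ wherever $V_x = 0$. Since $a < a' < \psi < b' < b$, the bound~\eqref{e:lower} shows that $V \to +\infty$ as $|x| \to \infty$, uniformly in $t$. At $(\tau,x_0)$ we have $V_x = 0$ and $V_{xx} = u_x - \delta < 0$, so $x_0$ is a strict local maximum point of $V(\tau,\cdot)$.

Lemma~\ref{l:maxima}, with $h = V(\tau,x_0) - \delta$, now gives a point $y_\delta$ such that $u_0(y_\delta) = \psi(y_\delta)$ and
\begin{align} \label{e:chain}
U_0(y_\delta) \geq V(0,y_\delta) > V(\tau,x_0) - \delta \geq (\gamma - \delta)\tau - \delta,
\end{align}
where the last inequality is~\eqref{e:lower}. Let $\delta \to 0$. The points $y_\delta$ stay in the compact set $\{a' \leq u_0 \leq b'\}$. On this set $\psi \to 0$ uniformly, by continuous dependence on $\delta$ in~\eqref{e:psi}. So the $y_\delta$ accumulate at a zero $y$ of $u_0$, and~\eqref{e:chain} gives $U_0(y) \geq \gamma\tau$. Hence $\tau \leq T$.

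\emph{Step 3: conclusion.} Let $t > T$. By Step~2, $u_x > 0$ at every zero of $u(t,\cdot)$. If there were two zeros, then the first zero to the right of the smaller one would have $u_x \leq 0$. So the zero found in Step~1 is the only one, and it is simple.

Finally, assume~\eqref{e:extra}. Then $U_0(x) - ax$ is nondecreasing and $U_0(x) - bx$ is nonincreasing, so~\eqref{e:normal} gives
\begin{align*}
U_0(y) - ay = \int_{-\infty}^y (u_0 - a) \de x, \qquad U_0(y) - by = \int_y^\infty (b - u_0) \de x.
\end{align*}
Multiply the first identity by $b$ and the second by $-a$, and add. The left-hand side becomes $(b-a)U_0(y)$, which turns~\eqref{e:T} into~\eqref{e:time}.
\end{proof}

\begin{remark}
For $\phi_- < 0 < \phi_+$, the time obtained in~\cite{LPR} under assumption~\eqref{e:extra} is
\begin{align*}
\frac{1}{\gamma} \max\left\{\int_{-\infty}^{\xi_+} (u_0 - \phi_-) \de x, \ \int_{\xi_-}^\infty (\phi_+ - u_0) \de x\right\},
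\end{align*}
where $(\xi_-,\xi_+)$ is a certain interval containing all zeros of $u_0$. The two integrals in~\eqref{e:time} are bounded by these two, and they enter through a weighted average. So~\eqref{e:time} does not exceed the time of~\cite{LPR}. That the restriction on the range of $u_0$ can be dropped was anticipated in~\cite[Remark~3.4]{LPR}.
\end{remark}

\begin{remark}
The entropy condition was used only to make $\gamma$ positive. The proof therefore also applies to data of class III for which $f(0) < \ell_{a,b}(0)$ for some $\phi_- < a < 0 < b < \phi_+$. An example is $f(u) = u^2 - u^4$ with $\phi_\pm = \pm 2$ and $b = -a = \frac12$. We make no claim about class III in general.
\end{remark}

\subsection{Solutions with initial data of class II}

The potential also gives a short proof of~\cite[Theorem~3.5]{LPR}, with an extinction time that does not depend on the flux.

\begin{theorem} \label{t:same}
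Let $f$ be locally Lipschitz continuous, let $u_0 \in C^1_\ub(\R)$ be of class~II, and let $u$ be the global mild solution of~\eqref{e:law}. Then $u(t,\cdot)$ has no zeros for all sufficiently large $t$. More precisely, if $0 < a < \min\{\phi_-,\phi_+\}$, then
\begin{align} \label{e:decay}
u(t,x) \geq a - \frac{m}{\sqrt{2\pi t}}, \qquad m := \int_\R \max\{a - u_0, 0\} \de x < \infty,
\end{align}
for all $t > 0$ and $x \in \R$, so there are no zeros for $t > m^2/(2\pi a^2)$.
\end{theorem}

\begin{proof}
The integrand defining $m$ has compact support. On the half-plane $\Omega = \{(x,y) : x < y\}$, consider
\begin{align*}
Z(t,x,y) = \int_x^y \big(a - u(t,s)\big) \de s - m \erf\left(\frac{y-x}{\sqrt{8t}}\right).
\end{align*}
The integral equals $a(y-x) + U(t,x) - U(t,y)$. The error function term solves the heat equation in $(x,y)$ and is annihilated by $\partial_x + \partial_y$. Hence
\begin{align*}
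Z_t - \Delta Z = f(u(t,x)) - f(u(t,y)) \leq \Lambda |Z_x + Z_y| \leq \sqrt{2}\,\Lambda |\nabla Z|.
\end{align*}
The integral is continuous on $[0,\infty) \times \overline{\Omega}$, grows at most linearly, vanishes for $x = y$, and is at most $m$ for $t = 0$. The error function is nonnegative and tends to $1$ at each point with $t = 0$ and $x < y$. So Lemma~\ref{l:mp} gives $Z \leq 0$. Dividing by $y - x$ and letting $y \downarrow x$ yields~\eqref{e:decay}.
\end{proof}

\appendix

\section{Proofs of the maximum principle and of well-posedness} \label{app:A}

Both arguments are standard and are included for completeness.

\begin{proof}[Proof of Lemma~\ref{l:mp}]
The function $P = \re^{(\Lambda + 2n + 1)t}(1 + |x|^2)$ satisfies $P_t - \Delta P > \Lambda|\nabla P|$. Let $\varepsilon > 0$. If $Z - \varepsilon P$ were positive somewhere, then by the growth and boundary conditions it would attain its maximum in $(0,\tau] \times \Omega$. At that point $\nabla Z = \varepsilon \nabla P$ and
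\begin{align*}
Z_t - \Delta Z \geq \varepsilon(P_t - \Delta P) > \Lambda|\nabla Z|,
\end{align*}
contrary to the assumption. Thus $Z \leq \varepsilon P$ for every $\varepsilon > 0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:potential}]
The heat kernel $G_t$ satisfies $\|\partial_x^j G_t\|_1 \leq Ct^{-j/2}$ for $j = 0,1,2$. The contraction principle therefore gives a unique local solution of~\eqref{e:mild}, which can be continued as long as it stays bounded. On any compact interval of existence $[0,\tau]$, define
\begin{align*}
U(t,\cdot) = \re^{t\partial_x^2} U_0 + \int_0^t \re^{(t-s)\partial_x^2} f(u(s,\cdot)) \de s, \qquad U_0(x) = \int_0^x u_0(y) \de y.
\end{align*}
Then $U$ is continuous, and $U_x = u$ by~\eqref{e:mild}. Since $u_0 \in C^1_\ub(\R)$ and
\begin{align*}
\|\partial_x G_t(\cdot + r) - \partial_x G_t\|_1 \leq 2C\min\{t^{-1/2}, |r|t^{-1}\} \leq 2C|r|^{1/2}t^{-3/4},
\end{align*}
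equation~\eqref{e:mild} shows that $u$, and hence $f(u)$, is H\"older continuous in $x$, uniformly for $t \in [0,\tau]$.

We now use the classical theorem on heat potentials~\cite[Chapter~1]{FR}: if $F$ is bounded and continuous on $[0,\tau] \times \R$ and H\"older continuous in $x$ uniformly in $t$, then $W = \int_0^t \re^{(t-s)\partial_x^2} F(s,\cdot) \de s$ is of class $C^{1,2}$ for $t > 0$ and solves $W_t = W_{xx} + F$. Taking $F = f(u)$, we find that $U$ is a classical solution of~\eqref{e:HJ}.

Finally, for $r > 0$ the two functions $Z = \pm\big(U(t,x+r) - U(t,x)\big) - r\|u_0\|_\infty$ satisfy $Z_t - Z_{xx} \leq \Lambda|Z_x|$ and $Z(0,\cdot) \leq 0$. Lemma~\ref{l:mp} gives $Z \leq 0$. Dividing by $r$ and letting $r \to 0$, we obtain $|u| \leq \|u_0\|_\infty$. Hence the solution is global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, \emph{J. Differential Equations} 246 (2009), 4268--4283.

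\bibitem{ANG} S.~Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} 390 (1988), 79--96.

\bibitem{CL} E.~A.~Carlen and M.~Loss, Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier-Stokes equation, \emph{Duke Math. J.} 81 (1995), 135--157.

\bibitem{FS} H.~Freist\"uhler and D.~Serre, $L^1$ stability of shock waves in scalar viscous conservation laws, \emph{Comm. Pure Appl. Math.} 51 (1998), 291--301.

\bibitem{FR} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, Englewood Cliffs, NJ, 1964.

\bibitem{GS} T.~Gallay and A.~Scheel, Viscous shocks and long-time behavior of scalar conservation laws, arXiv:2306.13341.

\bibitem{IO} A.~M.~Il'in and O.~A.~Oleinik, Asymptotic behavior of solutions of the Cauchy problem for some quasi-linear equations for large values of the time, \emph{Mat. Sb. (N.S.)} 51(93) (1960), 191--216.

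\bibitem{KR} S.~N.~Kruzhkov, Nonlinear parabolic equations with two independent variables, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967), 329--346.

\bibitem{LPP} U.~Le, D.~E.~Pelinovsky, and P.~Poullet, Asymptotic stability of viscous shocks in the modular Burgers equation, \emph{Nonlinearity} 34 (2021), 5979--6016.

\bibitem{LPR} J.~Lin, D.~E.~Pelinovsky, and B.~de Rijk, On the extinction of multiple shocks in scalar viscous conservation laws, \emph{SIAM J. Appl. Dyn. Syst.} 23 (2024), 2323--2363; arXiv:2403.04628.

\bibitem{MA} H.~Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982), 401--441.

\bibitem{NI} K.~Nickel, Gestaltaussagen \"uber L\"osungen parabolischer Differentialgleichungen, \emph{J. Reine Angew. Math.} 211 (1962), 78--94.

\bibitem{PR} D.~E.~Pelinovsky and B.~de Rijk, Extinction of multiple shocks in the modular Burgers' equation, \emph{Nonlinear Dyn.} 111 (2023), 3679--3687.

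\end{thebibliography}

\end{document}
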